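\documentclass[12pt]{amsart}

\usepackage{a4,amsmath,amssymb}
\usepackage{enumitem}
\setlist{itemsep=1mm,topsep=1mm}

\theoremstyle{plain}
\newtheorem*{thmmain}{Main Theorem}
\newtheorem*{thmsecond}{Second Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[Complete rewriting systems and Cayley graphs]{Complete rewriting systems, the word problem and isomorphism of Cayley graphs of monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two finitely presented submonoids of a group are shown to have isomorphic (directed, unlabelled) Cayley graphs, although one is defined by a finite complete rewriting system and the other has no such system over any generating set.
It is also shown that, among finitely presented monoids, solvability of the word problem is invariant under isometry but not under quasi-isometry.
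\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Does the geometry of a monoid determine whether it can be defined by a finite complete rewriting system?
For groups, with geometry meaning quasi-isometry type, this is an open problem, recorded recently by Gray and Linton \cite[Section 1]{graylinton}.
It contains the question of Groves and Smith \cite[Question 2]{grovessmith} whether the property passes to subgroups of finite index; see also \cite{pridewang}.
For arbitrary monoids the answer is no: Gray, Malheiro and Pride \cite{gmp} found two monoids with isometric Cayley graphs of which just one has such a system, and Awang, Pfeiffer and Ru\v{s}kuc \cite{apr} showed that the Cayley graph does not even determine finite presentability.
Neither example is left cancellative.
For left cancellative monoids the known results resemble those for groups: Gray and Kambites \cite[Theorems A and B]{graykam13b} prove that in this class finite presentability is a quasi-isometry invariant, and so is finite presentability together with solvability of the word problem.

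We show that for complete rewriting systems the answer is negative even for \emph{submonoids of groups}, and even if one is given both the left and the right Cayley graph up to isomorphism.
As far as we know, the question was open already for left cancellative monoids.
The same example settles the analogue, for submonoids of groups, of the finite index question.

Let $M$ be a monoid generated by a finite set $A$.
By its \emph{right Cayley graph} we mean the directed, unlabelled graph on the vertex set $M$ with one edge from $g$ to $gz$ for each $g\in M$ and $z\in A$; the \emph{left Cayley graph} has edges from $g$ to $zg$ instead.
Write $d(g,h)$ for the least length of a directed path from $g$ to $h$, with $d(g,h)=\infty$ if there is none.
Isometries and quasi-isometries of monoids are taken with respect to this asymmetric distance in the right Cayley graph, as in \cite{graykam13a,graykam13b}.
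In particular, monoids with isomorphic right Cayley graphs are isometric, and hence quasi-isometric.

Throughout, subscripts of the letters $s_i,x_i,y_i$ are taken modulo $4$.

\begin{thmmain}
Let $A=\{a,c\}\cup\{s_i,x_i,y_i : i\in\Z_4\}$, let $\cR$ consist of the relations
\begin{gather*}
s_is_{i+1}=s_{i+1}s_i,\quad s_ia=as_i\quad (i\in\Z_4),\\
x_1s_0=x_0s_1,\quad x_3s_2=x_2s_3,\quad s_1y_2=s_2y_1,\quad s_3y_0=s_0y_3,
\end{gather*}
and put
\begin{align*}
M&=\langle A \:|\: \cR,\ s_ic=cs_i\ (i\in\Z_4)\rangle,\\
N&=\langle A \:|\: \cR,\ s_ic=cs_{1-i}\ (i\in\Z_4)\rangle.
\end{align*}
Then
\begin{enumerate}[label=\textup{(\alph*)}, leftmargin=10mm,labelsep=2mm]
\item $M$ and $N$ embed in a group.
\item $M$ is defined by a finite complete rewriting system.
\item $N$ is not defined by a finite complete rewriting system over any finite generating set.
\item With respect to $A$, the right Cayley graphs of $M$ and $N$ are isomorphic, and so are their left Cayley graphs.
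\item There is a submonoid $E$ of a group, defined by a finite complete rewriting system, such that $N$ is isomorphic to the preimage of the identity under a homomorphism from $E$ onto the group of order two.
\end{enumerate}
\end{thmmain}

The problems for groups themselves are not settled here.
Our proof of (c) uses the fact that every divisor of a power of $a$ is a power of $a$, which has no counterpart in a group.

Our second result concerns the word problem.
Gray and Kambites \cite[Section 4]{graykam13b} give an uncountable family of finitely generated monoids with a common Cayley graph, some with solvable word problem and some without.
This leaves open whether their Theorem B, which is about finitely presented monoids, needs left cancellativity.
It does, but not if quasi-isometry is replaced by isometry.

\begin{thmsecond}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}, leftmargin=10mm,labelsep=2mm]
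\item There are quasi-isometric finitely presented monoids $K$ and $K'$ such that $K$ is defined by a finite complete rewriting system and $K'$ has unsolvable word problem.
The quasi-isometry can be chosen to be surjective and to change distances by at most $1$, in the right and left Cayley graphs simultaneously.
\item If two finitely generated, recursively presented monoids are isometric and one of them has solvable word problem, then so does the other.
\end{enumerate}
\end{thmsecond}

We begin by finding normal forms for $M$ and using them to embed it in a group (Section \ref{sec2}).
We then write down the isomorphisms of Cayley graphs (Section \ref{sec3}).
The heart of the paper is the proof of part (c) of the Main Theorem (Section \ref{sec4}).
The monoid in \cite{gmp} lacks a finite complete rewriting system because it does not have finite derivation type.
That obstruction vanishes for $N$, and we use instead a counting argument on the irreducible words of a hypothetical system.
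The Second Theorem is proved in Section \ref{sec5}, which is independent of the preceding sections.

\section{Normal forms}
\label{sec2}

Our terminology for rewriting systems is that of \cite{book93}.
A system is \emph{complete} if it is noetherian and confluent.
A noetherian system is complete if and only if all overlaps between its left hand sides resolve, and also if and only if distinct irreducible words represent distinct elements of the monoid it defines.
We write $\epsilon$ for the empty word.

Call $s_0,s_2$ \emph{even} and $s_1,s_3$ \emph{odd}.
Orient the defining relations of $M$ so that even letters move to the left and odd letters to the right:
\begin{align*}
\cR_M:\quad & s_js_i\rightarrow s_is_j,\quad zs_i\rightarrow s_iz,\quad s_jz\rightarrow zs_j
\quad (i \text{ even},\ j \text{ odd},\ z\in\{a,c\}),\\
& x_1s_0\rightarrow x_0s_1,\quad x_3s_2\rightarrow x_2s_3,\quad
s_1y_2\rightarrow s_2y_1,\quad s_3y_0\rightarrow s_0y_3 .
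\end{align*}

\begin{lemma}
\label{lemma1}
The system $\cR_M$ is complete.
\end{lemma}

\begin{proof}
Order $A$ so that $s_0<s_2<a<c<s_1<s_3$, $x_0<x_1$ and $x_2<x_3$.
Every rule preserves length and decreases a word lexicographically, so $\cR_M$ is noetherian.
All left hand sides have length two, and only $a$ and $c$ occur both as the first letter of one and as the second letter of another.
So the only overlaps are $s_jzs_i$, with $j$ odd, $i$ even and $z\in\{a,c\}$, and each of these resolves to $s_izs_j$.
\end{proof}

This proves part (b) of the Main Theorem.
Note that an irreducible word in the letters $a,c,s_i$ has the form
\begin{equation}
\label{eq1}
\ell q r,\qquad \ell\in\{s_0,s_2\}^\ast,\quad q\in\{a,c\}^\ast,\quad r\in\{s_1,s_3\}^\ast .
\end{equation}

Now let $P=\{s_0,s_2\}^\ast\times\{a,c\}^\ast\times\{s_1,s_3\}^\ast$, and let $T$ be the free product of $P$ with the free monoid on four new letters $\xi,\xi',\eta,\eta'$, which we call \emph{markers}.
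Writing $F(X)$ for the free group on $X$, we see that $T$ is a submonoid of the group
\[
G=\bigl(F(s_0,s_2)\times F(a,c)\times F(s_1,s_3)\bigr)\ast F(\xi,\xi',\eta,\eta').
\]
Define $\varphi$ on $A$ by sending $a,c,s_i$ to the elements of $P$ with the same names, and
\begin{align*}
x_0&\mapsto\xi s_0, & x_1&\mapsto\xi s_1, & x_2&\mapsto\xi' s_2, & x_3&\mapsto\xi' s_3,\\
y_1&\mapsto s_1\eta, & y_2&\mapsto s_2\eta, & y_3&\mapsto s_3\eta', & y_0&\mapsto s_0\eta'.
\end{align*}
The defining relations of $M$ are respected, so we obtain a homomorphism $\varphi:M\rightarrow T$.

\begin{lemma}
\label{lemma2}
The homomorphism $\varphi$ is injective.
\end{lemma}

\begin{proof}
Write an irreducible word as $w=m_0z_1m_1\dots z_nm_n$, where each $z_j$ is one of the letters $x_i,y_i$ and each $m_j$ has the form \eqref{eq1}.
Then
\[
\varphi(w)=p_0g_1p_1\dots g_np_n,\qquad p_j=\alpha_jm_j\beta_j\in P .
\]
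Here $g_j$ is the marker in $\varphi(z_j)$.
The element $\alpha_j$ is $s_i$ if $z_j=x_i$, and is $1$ otherwise; the element $\beta_j$ is $s_i$ if $z_{j+1}=y_i$, and is $1$ otherwise.
By the normal form for free products, $\varphi(w)$ determines all the $g_j$ and $p_j$.
The letter $z_j$ is determined by $g_j$, $\beta_{j-1}$ and $\alpha_j$.
So it is enough to show that $p_j$ and its neighbouring markers determine the triple $(\alpha_j,m_j,\beta_j)$.

Suppose that $p=\alpha m\beta=\alpha'm'\beta'$ for two such triples with the same neighbouring markers, and write $m=\ell qr$ and $m'=\ell'q'r'$ as in \eqref{eq1}.
Adding $2$ to all subscripts, and exchanging primed and unprimed markers, preserves both $\cR_M$ and $\varphi$.
We use this symmetry to reduce the number of cases.

If $\alpha\neq\alpha'$, we may assume that $\alpha=s_0$ and $\alpha'=s_1$.
The first coordinate of $p$ then begins with $s_0$.
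Since $x_1m'$ is irreducible, $\ell'$ does not begin with $s_0$.
Hence $\ell'$ is empty, $\beta'=s_0$, and the first coordinate of $p$ is exactly $s_0$.
The marker on the right is therefore $\eta'$, so $\beta\in\{s_0,s_3\}$; and $\beta=s_0$ would make the first coordinate of $p$ too long.
Thus $\beta=s_3$, and comparing third coordinates gives $rs_3=s_1r'$.
So $r'$ ends with $s_3$, contradicting the irreducibility of $m'y_0$.

If $\alpha=\alpha'$ and $\beta\neq\beta'$, we may assume that $\beta=s_1$ and $\beta'=s_2$.
Cancelling $\alpha$ and comparing third coordinates gives $rs_1=r'$, contradicting the irreducibility of $m'y_2$.

Therefore $\alpha=\alpha'$ and $\beta=\beta'$.
Cancellation gives $m=m'$ in $P$, and so $m$ and $m'$ are the same word.
\end{proof}

\section{Isomorphism}
\label{sec3}

The monoid $N$ is obtained by twisting $M$ with an automorphism.
This is the monoid version of a familiar construction for graded algebras; see Zhang \cite{zhang}.

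Let $\sigma$ be the involution of $A$ which fixes $a$ and $c$ and replaces each subscript $i$ by $1-i$, and extend it to $A^\ast$.
It permutes the defining relations of $M$, and also those of $N$.
Write $|w|_c$ for the number of occurrences of $c$ in a word $w$; this is well defined on $M$ and on $N$.

Define $\theta:A^\ast\rightarrow A^\ast$ by applying $\sigma$ to those letters of a word which are preceded by an odd number of occurrences of $c$.
Then $\theta$ is an involution, it commutes with $\sigma$, it preserves $|\cdot|_c$, and
\begin{equation}
\label{eq2}
\theta(uv)=\theta(u)\,\sigma^{|u|_c}(\theta(v)).
\end{equation}
It fixes every relation in $\cR$, and interchanges the relations $s_ic=cs_{1-i}$ and $s_ic=cs_i$.
By \eqref{eq2}, two words differ by one application of a defining relation of $N$ if and only if their images under $\theta$ differ by one application of a defining relation of $M$.
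Hence $\theta$ induces a bijection $f:N\rightarrow M$ which preserves $|\cdot|_c$ and satisfies
\begin{equation}
\label{eq3}
f(gh)=f(g)\,\sigma^{|g|_c}(f(h))\qquad (g,h\in N).
\end{equation}

In particular $f(gz)=f(g)\sigma^{|g|_c}(z)$ for $z\in A$.
Since $\sigma$ permutes $A$, the map $f$ carries the edges leaving $g$ bijectively to the edges leaving $f(g)$.
It is therefore an isomorphism of right Cayley graphs.
For the left graphs, put $f'(g)=\sigma^{|g|_c}(f(g))$.
This is again a bijection, and \eqref{eq3} together with $\sigma(c)=c$ gives
$f'(zg)=\sigma^{|g|_c}(z)f'(g)$ for $z\in A$.
So $f'$ is an isomorphism of left Cayley graphs, and (d) is proved.

Next consider the semidirect product $E=M\rtimes\langle\sigma\rangle$.
By \eqref{eq3}, the map
\[
g\mapsto (f(g),\sigma^{|g|_c})
\]
is an injective homomorphism $N\rightarrow E$.
Its image is the preimage of $0$ under the homomorphism $E\rightarrow\Z_2$ given by $(m,\sigma^j)\mapsto |m|_c+j$.
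The group $G$ has an automorphism of order two which sends $s_i$ to $s_{1-i}$, fixes $a,c,\xi,\xi'$, and interchanges $\eta$ and $\eta'$.
Under $\varphi$ it restricts to $\sigma$ on $M$.
Hence $E$ embeds in $G\rtimes\Z_2$, and so do its submonoids $M$ and $N$.
This proves (a).

To obtain a rewriting system for $E$, take a new letter $t$ representing $\sigma$, and add to $\cR_M$ the rules $t^2\rightarrow\epsilon$ and $tz\rightarrow\sigma(z)t$ for $z\in A$.
Count the pairs consisting of an occurrence of $t$ and a later occurrence of a letter of $A$.
No rule increases this number, and the rules $tz\rightarrow\sigma(z)t$ decrease it.
The remaining rules decrease words in the length-lexicographic order, so the system is noetherian.
Its irreducible words are $w$ and $wt$, with $w$ irreducible for $\cR_M$, and they represent distinct elements of $E$.
So the system is a complete one for $E$, which proves (e).

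We remark, although it will not be needed, that $N$ passes the usual tests for the existence of a finite complete rewriting system.
Since $\theta$ is computed by a two-state transducer, $N$ has solvable word problem and a regular set of normal forms.
It also has finite derivation type.
Indeed, the presentation of $M$ has a finite homotopy base $\mathcal{C}$ by Squier's theorem \cite{squier}; the map $\theta$ is an isomorphism between the derivation graphs of the two presentations; and by \eqref{eq2} the set $\theta(\mathcal{C}\cup\sigma\mathcal{C})$ is a homotopy base for the presentation of $N$.

\section{Irreducible words for $N$}
\label{sec4}

Before giving the proof of (c) we describe the idea.
A finite rewriting system cannot compare letters on opposite sides of a long power of $a$, so it must send each $s_i$ consistently to one side.
To notice the relation $x_1s_0=x_0s_1$ it has to send $s_0$ or $s_1$ to the left, and to notice $s_1y_2=s_2y_1$ it has to send $s_1$ or $s_2$ to the right.
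In $M$ all demands of this kind can be met at once.
In $N$ the letter $s_i$ becomes $s_{1-i}$ on passing $c$, so these two letters must go the same way, and the demands become incompatible.
The work lies in making this argument independent of the generating set.

We use the following properties of $N$.
It is cancellative, by (a).
Its relations preserve the total number of occurrences of the letters $s_i$, which we call the \emph{weight}.
No relation applies to a word of weight $0$, so an element of weight $0$ is represented by just one word over $A$.
Finally, deleting the letters $s_i$ and erasing the subscripts from the others defines a homomorphism $\pi:N\rightarrow\{a,c,x,y\}^\ast$; we call $\pi(g)$ the \emph{shape} of $g$.

Suppose, for a contradiction, that $N$ is defined by a finite complete rewriting system over a finite alphabet $B$.
Write $\overline{w}$ for the element represented by $w\in B^\ast$.
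Let $\Omega$ be the set of irreducible words, and let $k\geq 1$ bound the lengths of the left hand sides.
All that we shall use is the following:
\begin{itemize}
\item every element of $N$ is represented by exactly one word in $\Omega$;
\item every subword of a word in $\Omega$ is in $\Omega$;
\item if $uz,zv\in\Omega$ and $|z|\geq k$, then $uzv\in\Omega$.
\end{itemize}
We refer to the last property as \emph{splicing}.
Since $\epsilon\in\Omega$, no letter occurring in a word of $\Omega$ represents $1$.
Let $B_a$ be the set of letters which represent positive powers of $a$.

\begin{lemma}
\label{lemma3}
There is a letter $e\in B_a$ such that $e^m\in\Omega$ for all $m$, and such that every sufficiently long word in $\Omega\cap B_a^\ast$ has $e^k$ as a subword.
\end{lemma}

\begin{proof}
The irreducible word for $a^n$ lies in $B_a^\ast$, so $\Omega\cap B_a^\ast$ is infinite.
Let $w$ be a word in this set of length at least $|B|^k+k$.
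Some word $z$ of length $k$ occurs twice in $w$, so $w$ has a subword $zq$, with $q\neq\epsilon$, which also ends with $z$.
By induction and splicing, for every $m$ the word $zq^m$ lies in $\Omega$ and ends with $z$.
Write $q=bq_1$ with $b\in B_a$.
The subwords $bq_1$ and $q_1b$ of $q^2$ lie in $\Omega$ and represent the same power of $a$, so they are identical.
Hence $q$ is a power of $b$.
It follows that $z=b^k$, and that all powers of $b$ lie in $\Omega$.

If $b'\in B_a$ also has all its powers in $\Omega$, then some positive powers of $b$ and $b'$ represent the same element, whence $b=b'$.
So $b$ does not depend on $w$, and we put $e=b$.
\end{proof}

Let $\overline{e}=a^p$.

\begin{lemma}
\label{lemma4}
There is a number $n_0$ with the following property.
If $w\in\Omega$ represents an element of weight at most $1$ and of shape $\lambda a^n\mu$, where $n\geq n_0$ and $\lambda,\mu\in\{a,c,x,y\}^\ast$, then
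\[
w=ue^kv,\qquad \pi(\overline{u})=\lambda a^i,\qquad \pi(\overline{v})=a^j\mu
\]
for some $i,j\geq 0$ with $i+kp+j=n$.
\end{lemma}

\begin{proof}
Let $D$ bound the lengths of the shapes of the letters in $B$.
The shape of $\overline{w}$ is the concatenation of the shapes of the letters of $w$, and at least $n/D-2$ consecutive letters have their shapes within the displayed subword $a^n$.
At most one of these letters has positive weight, and the others belong to $B_a$.
For large $n$ they therefore include a long subword over $B_a$, and Lemma \ref{lemma3} applies.
\end{proof}

For $g\in N$ define subsets of $\Z_p$ by
\begin{align*}
L(g)&=\{ i \bmod p \::\: i\geq 0,\ \overline{u}=ga^i \text{ for some } u \text{ with } ue^k\in\Omega\},\\
R(g)&=\{ j \bmod p \::\: j\geq 0,\ \overline{v}=a^jg \text{ for some } v \text{ with } e^kv\in\Omega\}.
\end{align*}
Say that pairs $(g,h)$ and $(g',h')$ of elements of $N$ are \emph{linked} if $\pi(g)=\pi(g')$ and $ga^nh=g'a^nh'$ for all $n\geq 0$.

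\begin{lemma}
\label{lemma5}
Let $(g,h)$ and $(g',h')$ be linked, and suppose that
\[
i\in L(g),\quad j\in R(h),\quad i'\in L(g'),\quad j'\in R(h'),\quad i+j=i'+j' \text{ in } \Z_p .
\]
Then $g=g'$, and $i=i'$, $j=j'$ in $\Z_p$.
In particular $|L(g)+R(h)|=|L(g)|\,|R(h)|$ for all $g,h\in N$.
\end{lemma}

\begin{proof}
Choose words $u,v,u',v'$ as in the definitions of the four sets, and let $i,j,i',j'$ now denote the corresponding integer exponents.
There are arbitrarily large $m,m'$ with $i+mp+j=i'+m'p+j'$.
By splicing, the words $ue^mv$ and $u'e^{m'}v'$ lie in $\Omega$.
They represent the same element, so they are identical.
As $m$ and $m'$ are large, one of $u,u'$ is the other followed by a power of $e$; say $u'=ue^t$.
Then $g'a^{i'}=ga^{i+tp}$.
Comparing shapes gives $i'=i+tp$, and cancellation gives $g=g'$.
The last assertion follows because every pair is linked to itself.
\end{proof}

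If $g$ and $h$ have weight $0$, then applying Lemma \ref{lemma4} to the irreducible word for $ga^nh$ gives $\overline{u}=ga^i$ and $\overline{v}=a^jh$.
As $n$ can lie in any residue class modulo $p$,
\begin{equation}
\label{eq4}
L(g)+R(h)=\Z_p\qquad (g,h \text{ of weight } 0).
\end{equation}
By Lemma \ref{lemma5} it follows that $|L(1)|\,|R(1)|=p$.
Call $g$ \emph{left full} if $|L(g)|\geq|L(1)|$, and \emph{right full} if $|R(g)|\geq|R(1)|$.
Taking $h=1$, or $g=1$, in \eqref{eq4} shows that elements of weight $0$ are both left and right full.

\begin{lemma}
\label{lemma6}
For each $s\in\{s_0,s_1,s_2,s_3\}$ exactly one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}, leftmargin=10mm,labelsep=2mm]
\item $s$ is left full and $R(s)=\emptyset$;
\item $s$ is right full and $L(s)=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lemma4} to the irreducible word for $sa^n=a^ns$.
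One of $\overline{u},\overline{v}$ has weight $0$, so by cancellation $(\overline{u},\overline{v})$ is either $(sa^i,a^j)$ or $(a^i,a^js)$.
Hence
\begin{equation}
\label{eq5}
\bigl(L(s)+R(1)\bigr)\cup\bigl(L(1)+R(s)\bigr)=\Z_p .
\end{equation}

We next use a standard observation on factorisations of finite abelian groups.
The $p$ sums $i+j$ with $i\in L(1)$ and $j\in R(1)$ are distinct.
Since $i-j=i'-j'$ is equivalent to $i+j'=i'+j$, the $p$ differences $i-j$ are distinct too, and so they exhaust $\Z_p$.

Suppose there were $i'\in L(s)$ and $j'\in R(s)$.
Write $i'-j'=i-j$ with $i\in L(1)$ and $j\in R(1)$, so that $i'+j=i+j'$.
The pairs $(s,1)$ and $(1,s)$ are linked, and Lemma \ref{lemma5} gives $s=1$, which is false.
So one of $L(s),R(s)$ is empty.
If $R(s)$ is empty then $|L(s)|\,|R(1)|\geq p$ by \eqref{eq5}, and $s$ is left full.
The other case is symmetric.
\end{proof}

We say that $s$ \emph{goes left} in case (i), and \emph{goes right} in case (ii).

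\begin{lemma}
\label{lemma7}
Let $(g,h)$ and $(g',h')$ be linked, with $g\neq g'$.
If $g$ is left full and $h$ is right full, then $L(g')$ or $R(h')$ is empty.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma5} the set $L(g)+R(h)$ has at least $|L(1)|\,|R(1)|=p$ elements, so it is all of $\Z_p$.
By the same lemma it is disjoint from $L(g')+R(h')$.
\end{proof}

Fix $n\geq n_0$.
Table \ref{table1} lists four applications of Lemma \ref{lemma7}.
In each row the two pairs are linked by the defining relations of $N$, and the assumption makes $g$ left full and $h$ right full.
One of $g',h'$ has weight $0$, so its set is non-empty, and the other set must be empty.

\begin{table}[ht]
\begin{center}
\small
\begin{tabular}{|l|l|l|l|l|}
\hline
Row & Assumption & $(g,h)$ & $(g',h')$ & Conclusion\\
\hline
1 & $s_i$ goes left & $(s_i,\,ca^n)$ & $(1,\,s_ica^n)$ & $R(s_ica^n)=\emptyset$\\
\hline
2 & $s_{1-i}$ goes right & $(a^nc,\,s_{1-i})$ & $(a^ncs_{1-i},\,1)$ & $L(a^ncs_{1-i})=\emptyset$\\
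\hline
3 & $s_i$ goes right, $i$ even & $(x_{i+1},\,s_i)$ & $(x_i,\,s_{i+1})$ & $s_{i+1}$ goes left\\
\hline
4 & $s_1$ goes left & $(s_1,\,y_2)$ & $(s_2,\,y_1)$ & $s_2$ goes right\\
\hline
\end{tabular}
\end{center}
\caption{Consequences of Lemma \ref{lemma7}}
\label{table1}
\end{table}

\begin{lemma}
\label{lemma8}
For each $i\in\Z_4$, the letters $s_i$ and $s_{1-i}$ go the same way.
\end{lemma}

\begin{proof}
Otherwise, replacing $i$ by $1-i$ if necessary, $s_i$ goes left and $s_{1-i}$ goes right.
Let $w\in\Omega$ represent
\[
s_ia^nca^n=a^ncs_{1-i}a^n .
\]
Applying Lemma \ref{lemma4} to the first and to the second power of $a$ in its shape gives factorisations
$w=ue^kv$ and $w=u'e^kv'$, in which $u$ is a prefix of $u'$.

If $\overline{u}$ has weight $0$ then it is a power of $a$, and cancellation gives $\overline{v}=a^js_ica^n$ for some $j\geq 0$.
So $R(s_ica^n)\neq\emptyset$, contrary to row 1 of Table \ref{table1}.
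Hence $\overline{u}$ has weight $1$, and therefore $\overline{v'}$ has weight $0$.
Now $\overline{v'}$ is a power of $a$, and cancellation gives $\overline{u'}=a^ncs_{1-i}a^{j}$ for some $j\geq 0$.
So $L(a^ncs_{1-i})\neq\emptyset$, contrary to row 2.
\end{proof}

We can now finish the argument.
By Lemma \ref{lemma8} the letters $s_0$ and $s_1$ go the same way, and by row 3 of Table \ref{table1} they do not both go right.
So both go left.
For the same reasons $s_2$ and $s_3$ both go left.
But then $s_1$ and $s_2$ both go left, contrary to row 4.
This contradiction proves (c), and completes the proof of the Main Theorem.

\section{The word problem}
\label{sec5}

For part (a) of the Second Theorem we first construct a monoid with a finite complete rewriting system and a principal ideal whose membership problem is unsolvable.
We then double every element outside that ideal.

Let $Q$ be the direct product of two free groups of rank two, and let $C$ consist of their free generators and the inverses of these.
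The group $Q$ is defined by a finite complete rewriting system $\cR_Q$ over $C$, which cancels adjacent inverse letters and moves letters of the second factor to the right of letters of the first.
By Mihailova's theorem \cite[Section IV.4]{lyndonschupp}, there is a finitely generated subgroup $H$ of $Q$ for which no algorithm decides whether a given word over $C$ represents an element of $H$.
Choose words $w_1,\dots,w_r$ over $C$ which generate $H$ as a monoid.
Take new letters $h_1,\dots,h_r,x,y$, let $X=C\cup\{h_1,\dots,h_r,x,y\}$, and let $K$ be the monoid defined by the rewriting system
\[
\cR_K:\quad \cR_Q,\qquad h_ix\rightarrow xw_i\quad(i=1,\dots,r)
\]
over $X$.
The new rules decrease the number of letters $h_i$, which $\cR_Q$ leaves unchanged, and they create no new overlaps.
Hence $\cR_K$ is complete.
Let $I$ be the ideal $KxyK$.

\begin{lemma}
\label{lemma9}
For $w\in C^\ast$, the word $xwy$ represents an element of $I$ if and only if $w$ represents an element of $H$.
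\end{lemma}

\begin{proof}
If $w=w_{i_1}\dots w_{i_m}$ in $Q$, then $xwy=h_{i_1}\dots h_{i_m}xy$ in $K$.
Conversely, suppose that $xwy=uxyv$ in $K$.
The rules preserve the numbers of occurrences of $x$ and $y$, so neither letter occurs in $u$ or $v$.
As $uxyv$ is reduced, the subword between $x$ and $y$ starts out empty, and changes only by applying $\cR_Q$ or by acquiring a prefix $w_i$.
So it is always a word over $C$ representing an element of $H$.
The irreducible word finally reached is also that for $xwy$, namely $xw'y$ with $w'=w$ in $Q$.
\end{proof}

Now put
\[
K'=\langle X\cup\{z\} \:|\: \cR_K,\ z^2=\epsilon,\ zb=bz\ (b\in X),\ xyz=xy\rangle .
\]
Without its last relation this presentation defines $K\times\Z_2$.
Since $I$ is an ideal, identifying $(g,0)$ with $(g,1)$ for each $g\in I$ gives a congruence on $K\times\Z_2$, and this congruence is generated by the last relation.
By Lemma \ref{lemma9}, we have $xwyz=xwy$ in $K'$ if and only if $w$ represents an element of $H$.
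Thus $K'$ has unsolvable word problem.

Let $\psi:K'\rightarrow K$ be the surjective homomorphism which deletes $z$.
Its fibres are the sets $\{g,gz\}$.
If $\psi(g)u=\psi(h)$ for a word $u$ over $X$, then $h$ is either $gu$ or $guz$.
Consequently
\[
d(\psi(g),\psi(h))\leq d(g,h)\leq d(\psi(g),\psi(h))+1\qquad (g,h\in K').
\]
Since $z$ is central, the same inequalities hold in the left Cayley graphs.
This proves (a).

Part (b) is an application of the well known fact that a recursively presented monoid with computable growth function has solvable word problem.
Let $\phi:S\rightarrow S'$ be an isometry of finitely generated monoids, where $S$ has solvable word problem and $S'$ is recursively presented, and let $g=\phi^{-1}(1)$.
Let $\gamma(n)$ be the number of elements of $S'$ represented by words of length at most $n$.
It equals the number of elements $gw$ of $S$, where $w$ ranges over the words of length at most $n$ in the generators of $S$.
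Hence $\gamma$ is computable.
To decide which words of length at most $n$ are equal in $S'$, enumerate the consequences of the defining relations, and merge classes of such words as equalities between them appear.
Once exactly $\gamma(n)$ classes remain, all the equalities have been found.
This proves (b).

\end{document}
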